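\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\renewcommand{\arraystretch}{1.2}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\gp}[1]{\textup{\texttt{#1}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

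\begin{document}

\title[Serre's constants that occur infinitely often]{Serre's constants that occur infinitely often: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre's constant $A(E)$ of a non-CM elliptic curve $E/\Q$ records, for each prime $p$, the first power of $p$ at which the Galois representation of $E$ fails to be surjective. Assuming Serre's Uniformity Conjecture, Daniels and Gonz\'alez-Jim\'enez showed that exactly $22$ values of $A(E)$ occur infinitely often. Their proof is a machine study of $260$ fiber products of modular curves. We give a proof that can be checked by hand, in which that study is replaced by one inequality, one $2$-descent and two points of infinite order. The Uniformity Conjecture is not needed.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E/\Q$ and an integer $n\ge1$, a choice of basis of $E[n]$ gives a representation
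$$
\rho_{E,n}\colon\Gal(\Qbar/\Q)\longrightarrow\GL_2(\Z/n\Z).
$$
Its image $G_E(n)$ has surjective determinant, by the Weil pairing. When $E$ has no complex multiplication (CM), Serre \cite{Se72} proved that $\rho_{E,p}$ is surjective for all large primes $p$. The \emph{Uniformity Conjecture} predicts that $p>37$ is always large enough; see \cite{Tu} for its history and for recent announcements. The following invariant, introduced in \cite{DGJ} as a refinement of one of Cojocaru, describes which failures of surjectivity happen together.

\begin{definition}
\emph{Serre's constant} of a non-CM elliptic curve $E/\Q$ is $A(E)=\prod_p p^{k_p}$, where $k_p$ is the least $k\geq1$ for which $\rho_{E,p^k}$ is not surjective, and $k_p=0$ if there is no such $k$.
\end{definition}

We shall compare two sets:
\begin{itemize}
\item $\mathcal A_\infty$, the set of $N$ such that $A(E)=N$ for non-CM curves $E/\Q$ with infinitely many different $j$-invariants $j_E$;
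\item $\mathcal L=\{1,2,3,4,5,6,7,8,9,10,11,12,13,14,15,20,21,24,28,40,56,104\}$.
\end{itemize}

\begin{theorem}\label{main}
$\mathcal A_\infty=\mathcal L$.
\end{theorem}

Daniels and Gonz\'alez-Jim\'enez \cite[Theorem 10]{DGJ} proved this under the Uniformity Conjecture. Starting from the known images at a single prime, they compute the genera of $260$ fiber products, decide which of the $40$ of genus one have infinitely many rational points, and then examine triples of primes and smaller images.

We also start from the known images at a single prime, but only from the maximal ones. Two observations shorten the rest. First, the genus formula implies that \emph{one factor of a fiber product of genus at most one bounds the total degree of all the other factors} (Corollary \ref{bound}). This treats pairs and longer products together. It leaves two unwanted curves, which are twists of each other and are removed by the same descent. Second, curves of genus one are needed only to realize $11$, $21$ and $104$. For these values the inclusion $\mathcal A_\infty\subseteq\mathcal L$ already forces Serre's constant to be the expected one, so smaller images never have to be examined.

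\begin{remark}
In \cite[Remark 11]{DGJ} it is noted that, by theorems of Lemos, uniformity is needed only for $4,8,9,11,20,21$. We avoid it altogether by prescribing the valuation of $j_E$ at one prime. This device is not new. Bounding the non-surjective primes through the denominator of $j_E$ goes back to Serre \cite{Se68} (see also \cite{Zsurj}), and our model is Zywina's unconditional theorem on the adelic indices that occur infinitely often \cite[Theorem 1.5]{Zind}.
\end{remark}

Section \ref{results} states the result on modular curves behind Theorem \ref{main}. Sections \ref{local} and \ref{fiber} contain the lemmas, and Section \ref{proofs} the proofs. The Appendix traces the single-prime data to their sources. The finer lists of images and of rational points that are also obtained in \cite{DGJ} are neither used nor reproved here.

\medskip
\noindent\textit{Notation.} Groups carry the labels used in \cite{DGJ}, except that we write $Q_1$, $Q_{-1}$, $Q_2$, $Q_{-2}$ for \gp{2Cn}, \gp{4X3}, \gp{8X5}, \gp{8X4}. We write $q\,\|\,N$ when $q=p^{\val_p(N)}>1$ for a prime $p$. We put $S=\smallmat0{-1}10$ and $T=\smallmat1101$.

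\section{Results for products of non-surjective images}\label{results}

Images of composite level were studied by Morrow \cite{Mo} before \cite{DGJ}. Since then Genao, Mayle and Rouse \cite{GMR} have found all non-CM $j_E$ with $30\mid A(E)$, and modular curves of low genus have been classified in families \cite{Zopen,Ka}. These works rely on machine computation, and our argument does not use their results on composite levels.

Call $H\subseteq\GL_2(\Z/n\Z)$ \emph{admissible} if $-I\in H$ and $\det H=(\Z/n\Z)^\times$. Such a group has a smooth, projective, geometrically irreducible modular curve $X_H/\Q$, with a map $j\colon X_H\to\PP^1$ whose degree is the index of $H$. The curve does not change if $H$ is replaced by its preimage modulo a multiple of $n$. If $j_E\neq0,1728$, the fiber over $j_E$ is the Galois set of $H$-orbits of bases of $E[n]$, compatibly with the maps $X_K\to X_H$ for $K\subseteq H$. Thus a basis gives a rational point exactly when $G_E(n)\subseteq H$ in that basis. See \cite[\S3]{Zind} for these facts.

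The group $\SL_2(\Z)$ acts transitively on the cosets of $H$. The \emph{signature} of $H$ is $(d,e_2,e_3,c)$, where $d$ is the number of cosets, $e_2$ and $e_3$ are the numbers of fixed points of $S$ and $ST$, and $c$ is the number of cycles of $T$. Geometrically, $e_2$ and $e_3$ count the unramified points over $1728$ and $0$, and the cycles of $T$ are the cusps. The genus $g$ of $X_H$ is given by \cite[Theorem 3.1.1]{DS}:
\begin{equation}\label{genus}
12(g-1)=d-3e_2-4e_3-6c.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}[t]{|c|c|c|c|}
\hline
Level & Group & $(d,e_2,e_3,c)$ & $\beta$\\ \hline
2 & $Q_1$ & $(2,0,2,1)$ & \\
2 & \gp{2B} & $(3,1,0,2)$ & \\
4 & $Q_{-1}$ & $(2,0,2,1)$ & \\
4 & \gp{4X7} & $(4,2,1,1)$ & \\
8 & $Q_2,\ Q_{-2}$ & $(2,0,2,1)$ & \\ \hline
3 & \gp{3Nn} & $(3,3,0,1)$ & \\
3 & \gp{3B} & $(4,0,1,2)$ & \\
9 & \gp{9XE} & $(27,3,3,3)$ & 1\\ \hline
\end{tabular}
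\quad
\begin{tabular}[t]{|c|c|c|c|}
\hline
Level & Group & $(d,e_2,e_3,c)$ & $\beta$\\ \hline
5 & \gp{5S4} & $(5,1,2,1)$ & 8\\
5 & \gp{5B} & $(6,2,0,2)$ & 6\\
5 & \gp{5Nn} & $(10,2,1,2)$ & 3\\
5 & \gp{5Ns} & $(15,3,0,3)$ & 3\\ \hline
7 & \gp{7B} & $(8,0,2,2)$ & 4\\
7 & \gp{7Nn} & $(21,5,0,3)$ & 3\\
7 & \gp{7Ns} & $(28,4,1,4)$ & 2\\ \hline
11 & \gp{11Nn} & $(55,7,1,5)$ & 1\\
11 & \gp{11S4} & $(55,3,4,5)$ & 1\\ \hline
13 & \gp{13B} & $(14,2,2,2)$ & 2\\ \hline
\end{tabular}
\medskip
\caption{Groups of prime-power level. The last column, filled in where it is used, is $\beta=\lfloor12m/(d-m)\rfloor$ with $m=\max(e_2,e_3,c)$.}\label{groups}
\end{table}

The next proposition collects what we need about a single prime. It is known; see the Appendix.

\begin{proposition}\label{one}
Let $q=p^k>1$ be a prime power, and let $E$ range over non-CM elliptic curves over $\Q$.
\begin{enumerate}
\item[(i)] If $q\,\|\,A(E)$, then $q$ is a prime or one of $4,8,9$.
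\item[(ii)] Each group of level $q$ in Table \ref{groups} is an admissible subgroup of $\GL_2(\Z/q\Z)$ with the signature shown, and it maps onto $\GL_2(\Z/p^{k-1}\Z)$.
\item[(iii)] With finitely many exceptions for $j_E$, if $q\,\|\,A(E)$ then $G_E(q)$ is conjugate into a group of level $q$ in Table \ref{groups}.
\end{enumerate}
\end{proposition}

\begin{definition}
A \emph{product of level $N$} is a subgroup $\prod_{q\|N}H_q$ of $\GL_2(\Z/N\Z)=\prod_{q\|N}\GL_2(\Z/q\Z)$, where each $H_q$ is a group of level $q$ in Table \ref{groups}.
\end{definition}

\begin{theorem}\label{products}
\textup{(A)} If $H$ is a product of level $N$ and $X_H(\Q)$ is infinite, then $N\in\mathcal L$.

\textup{(B)} For every $N\in\mathcal L$ there is a product $H$ of level $N$ with $X_H(\Q)$ infinite. If $N\notin\{11,21,104\}$, it can be chosen with $X_H\simeq\PP^1$ over $\Q$.
\end{theorem}

\section{Local boundedness of Serre's constant}\label{local}

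The following lemma takes the place of the Uniformity Conjecture.

\begin{lemma}\label{bounded}
Let $H$ be admissible, with $X_H(\Q)$ infinite. There are a prime $\ell$, an integer $M\geq1$ and an infinite, $\ell$-adically open subset $U$ of $X_H(\Q)$, containing no cusp and no CM point, such that $A(E)\mid M$ whenever $j_E\in j(U)$.
\end{lemma}

\begin{proof}
By Faltings' theorem \cite{Fa}, $X_H$ is $\PP^1$ or an elliptic curve. Hence $X_H(\Q)$ has no isolated point in the real topology or in any $\ell$-adic topology. For an elliptic curve this holds because an infinite subgroup of a compact group is not discrete.

The map $j$ has finite fibers, so the real topology provides distinct finite values of $j$ on $X_H(\Q)$ that differ by less than $1$. One of them is not an integer. Therefore
$$
U=\{x\in X_H(\Q): j(x)\neq\infty,\ \val_\ell(j(x))=-e\}
$$
is non-empty for some prime $\ell$ and some $e\ge1$. This set is $\ell$-adically open, hence infinite. It has no CM point, since CM $j$-invariants are integral.

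Let $j_E\in j(U)$ and let $p>\max(e,163)$ be prime. As $p$ is odd and does not divide $\val_\ell(j_E)<0$, the Tate curve gives an element of order $p$ in $G_E(p)$ \cite[Proposition V.6.1]{Si}. So $G_E(p)$ lies in a Borel subgroup or contains $\SL_2(\F_p)$ \cite[Proposition 15]{Se72}. There is no rational isogeny of prime degree greater than $163$ \cite[Theorem 1]{Ma}, so $\rho_{E,p}$ is surjective. By Proposition \ref{one}(i) we may take $M=\max(e,163)!$.
\end{proof}

\section{Fiber products of modular curves}\label{fiber}

In this section $H$ and $H'$ are admissible groups modulo coprime integers $n$ and $n'$, with signatures $(d,e_2,e_3,c)$ and $(d',e_2',e_3',c')$.

\subsection{The genus}
The first lemma is classical for the curves $X_0(n)$; for general coprime levels see for instance \cite{Ge}.

\begin{lemma}\label{mult}
The signature of $H\times H'$ is $(dd',e_2e_2',e_3e_3',cc')$. If $X_H$ and $X_{H'}$ have rational cusps, so does $X_{H\times H'}$.
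\end{lemma}

\begin{proof}
The coset space of $H\times H'$ is the product of the two coset spaces, with the diagonal action. This gives the first three entries. The cycles of $T$ on the two factors have lengths dividing $n$ and $n'$. These are coprime, so the product of two cycles is a single cycle. Thus exactly one cusp lies over each pair of cusps, and it is rational if both of them are.
\end{proof}

\begin{corollary}\label{bound}
Let $m=\max(e_2,e_3,c)$. If $X_{H\times H'}$ has genus at most $1$, then
$$(d-m)\,d'\le12m.$$
\end{corollary}

\begin{proof}
Apply \eqref{genus} first to $X_{H\times H'}$, of genus at most $1$, and then to $X_{H'}$, of genus at least $0$:
\begin{equation}\label{key}
dd'\le3e_2e_2'+4e_3e_3'+6cc'\le m(3e_2'+4e_3'+6c')\le m(d'+12).
\end{equation}
Now subtract $md'$.
\end{proof}

\subsection{Curves of genus one}
We need four of the known $j$-maps $\PP^1\to\PP^1$ of prime-power level \cite{DD,Zmod}. Those of $Q_D$ and \gp{3Nn} are $1728+Dt^2$ and $t^3$. The other two are
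\begin{align*}
j_{\gp{7Nn}}(t)&=\frac{\bigl(4t(t^2+7)(t^2-7t+14)(5t^2-14t-7)\bigr)^3}{(t^3-7t^2+7t+7)^7},\\
j_{\gp{13B}}(t)&=(t^2+5t+13)(t^4+7t^3+20t^2+19t+1)^3/t\\
&=1728+(t^2+6t+13)(t^6+10t^5+46t^4+108t^3+122t^2+38t-1)^2/t.
\end{align*}

\begin{lemma}\label{ranks}
The modular curves of $Q_1\times\gp{13B}$ and $Q_{-1}\times\gp{13B}$ have finitely many rational points. Those of $Q_{-2}\times\gp{13B}$ and $\gp{3Nn}\times\gp{7Nn}$ have infinitely many.
\end{lemma}

\begin{proof}
By the moduli description, $X_{H\times H'}(\Q)$ is infinite if and only if $j(X_H(\Q))\cap j(X_{H'}(\Q))$ is. So we ask whether $j_{\gp{13B}}(t)-1728$ is infinitely often $D$ times a square, and whether $j_{\gp{7Nn}}(t)$ is infinitely often a cube. Putting $x=Dt$, we must decide whether the cubics
$$
C_D\colon y^2=x(x^2+6Dx+13D^2),\qquad C\colon s^3=t^3-7t^2+7t+7
$$
have infinitely many rational points.

Let $D=\pm1$. We use descent by $2$-isogeny \cite[Chapter III]{ST}. For a curve $y^2=x(x^2+ax+b)$ with $a,b\in\Z$, let $\alpha\subseteq\Q^\times/\Q^{\times2}$ be the group generated by $b$ and the non-zero $x$-coordinates of rational points. Its elements are represented by divisors of $b$. The rank $r$ satisfies $2^{r+2}=\#\alpha\cdot\#\alpha'$, where $\alpha'$ is the same group for $y^2=x(x^2-2ax+a^2-4b)$. On $C_D$ we have $x\ge0$, so $\alpha\subseteq\{1,13\}$. The second curve is $y^2=x^3-12Dx^2-16x$. If $v=\val_2(x)$ were odd, its right side would have odd valuation, namely $3v$ for $v\le1$ and $v+4$ for $v\ge3$. So $\alpha'\subseteq\{\pm1\}$, and $r=0$.

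The curves $C_{-2}$ and $C$ have good reduction at $5$, because the cubic polynomials on the right have discriminants $-2^{10}13^2$ and $56^2$. Each has two distinct rational points with the same reduction modulo $5$:
$$
(9,15),\ (9,-15)\in C_{-2}(\Q),\qquad (t,s)=(1,2),\ (19/9,-2/9)\in C(\Q).
$$
Reduction at an odd prime of good reduction is injective on rational torsion. So in both cases the difference of the two points has infinite order.
\end{proof}

\section{Proof of Theorem \ref{products} and Theorem \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{products}\,\textup{(A)}]
By Faltings' theorem, $X_H$ has genus at most $1$. Single out a factor $H_q$, and let $H'$ be the product of the others. By Corollary \ref{bound}, the index $d'$ of $H'$ is at most the number $\beta$ listed for $H_q$. Note that a factor at the prime $p$ has index at least $p$, and that only the groups $Q_D$ have index $2$.
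\begin{itemize}
\item If $9\mid N$ or $11\mid N$, that factor gives $d'=1$. So $N=9$ or $11$.
\item If $13\mid N$, then $d'\le2$. So $N=13$ or $H=Q_D\times\gp{13B}$. In the second case $D=\pm2$ by Lemma \ref{ranks}, and $N=104$.
\item If $7\mid N$, then $d'\le4$. So there is at most one other factor, of level $2$, $3$, $4$ or $8$, and $N\in\{7,14,21,28,56\}$.
\end{itemize}
In all other cases $N\mid120$, and every divisor of $120$ that is not a multiple of $30$ lies in $\mathcal L$. Suppose that $30\mid N$, and single out $H_5$. Then $d'\le8$, so $H'$ is $Q_D\times\gp{3Nn}$ or $Q_D\times\gp{3B}$, of signature $(6,0,0,1)$ or $(8,0,2,2)$. In both cases $e_2'=0$ and $e_3',c'\le d'/4$. The first inequality of \eqref{key} then gives $d\le e_3+\frac32c$. But every group of level $5$ has $e_3+\frac32c<5\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{products}\,\textup{(B)}]
We select the groups from among those found in \cite{DGJ}. For $N=1$ take the $j$-line, and for $N=2,3,4,5,7,8,13$ take a group $Q_D$ or $p\gp{B}$. For ten further levels take the following products, whose signatures come from Lemma \ref{mult}.
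$$
\begin{array}{|c|c|c|c|c|}
\hline
N&6,12,24&10,20,40&14,28,56&15\\ \hline
H&Q_D\times\gp{3B}&Q_D\times\gp{5S4}&Q_D\times\gp{7B}&\gp{3Nn}\times\gp{5B}\\ \hline
\text{Signature}&(8,0,2,2)&(10,0,4,1)&(16,0,4,2)&(18,6,0,2)\\ \hline
\end{array}
$$
All these curves have genus $0$ by \eqref{genus}. Every factor used has a rational cusp, because its curve either is $X_0(p)$ or has only one cusp. By Lemma \ref{mult} each curve has a rational point, so it is $\PP^1$.

For $N=9$, the curve $X_{\gp{9XE}}$ has genus $0$ and a rational divisor of odd degree $27$, so it too is $\PP^1$. For $N=11$, the curve $X_{\gp{11Nn}}$ is an elliptic curve of rank one \cite{Li} (see also \cite{Zmod}). Lemma \ref{ranks} covers $N=21$ and $104$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\in\mathcal A_\infty$. By Proposition \ref{one}(iii), all but finitely many $j_E$ with $A(E)=N$ lie in $j(X_H(\Q))$ for some product $H$ of level $N$. There are finitely many such products, so one of them has $X_H(\Q)$ infinite. Theorem \ref{products}(A) gives $\mathcal A_\infty\subseteq\mathcal L$.

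Conversely, let $N\in\mathcal L$. Take $H$ from Theorem \ref{products}(B), and then $U$ and $M$ from Lemma \ref{bounded}. We may assume that $N\mid M$.

Suppose first that $N\in\{11,21,104\}$. Some divisor $A$ of $M$ equals $A(E)$ for infinitely many $j_E\in j(U)$. Then $A\in\mathcal A_\infty\subseteq\mathcal L$. Every prime factor of $N$ divides $A$, since the factors of $H$ are proper subgroups. The only multiples of $11$, $21$ and $26$ in $\mathcal L$ are $11$, $21$ and $104$ respectively. Hence $N=A\in\mathcal A_\infty$.

Otherwise $X_H\simeq\PP^1$, and we use Hilbert irreducibility in the usual way (compare \cite[Lemma 3.5]{Zmod}). Let $\widetilde H$ be the preimage of $H$ in $\GL_2(\Z/M\Z)$. For each admissible $K\subsetneq\widetilde H$, the cover $X_K\to X_H$ is irreducible of degree at least $2$. So the union $\Theta$ of the images of the sets $X_K(\Q)$ is thin. A thin subset of $\PP^1(\Q)$ has $O(B)$ points of height at most $B$ \cite[\S3.4]{Se92}. The set $U$ contains a congruence class, so it has $\gg B^2$ such points. Hence $U\setminus\Theta$ is infinite.

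Let $x\in U\setminus\Theta$. Choose $E/\Q$ with $j_E=j(x)$ and a basis of $E[M]$ representing $x$. Then $K=\pm G_E(M)$ is an admissible subgroup of $\widetilde H$, and $x$ lifts to $X_K(\Q)$. Therefore $\pm G_E(M)=\widetilde H$. The sign does not affect surjectivity: if $\pm G=\GL_2(\Z/n\Z)$, then $G$ contains $S$ or $-S$, and hence $S^2=-I$. So for each prime power $q\mid M$, the representation $\rho_{E,q}$ is surjective exactly when $\widetilde H$ maps onto $\GL_2(\Z/q\Z)$. By Proposition \ref{one}(ii), this fails for $q=p^k$ exactly when $k\ge\val_p(N)>0$. Since $A(E)\mid M$, we conclude that $A(E)=N$. Thus $N\in\mathcal A_\infty$.
\end{proof}

\section*{Appendix: Tables}

We explain how Table \ref{groups} and Proposition \ref{one} follow from standard results. The groups and their $j$-maps can also be found in \cite{Zmod,SZ}.

Part (i) says that $p$-adic surjectivity follows from surjectivity modulo $8$ if $p=2$, modulo $9$ if $p=3$, and modulo $p$ if $p\ge5$. This is Serre's lifting lemma \cite[IV, \S3.4, Lemma 3 and Exercises]{Se68}. We take parts (ii) and (iii) level by level.

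\medskip
\noindent$\bullet$ \emph{Levels $2$, $4$, $8$.} Let $\Delta$ be the discriminant of $E$, which equals $j_E-1728$ up to a square. T.~and V.~Dokchitser \cite{DD} prove the following.
\begin{itemize}
\item[$\star$] $2\,\|\,A(E)$ only if $E$ has a rational point of order $2$ or $\Delta$ is a square.
\item[$\star$] $4\,\|\,A(E)$ only if $-\Delta$ is a square or $G_E(4)$ is conjugate into $\gp{4X7}=\left\langle\smallmat0130,\smallmat0111\right\rangle$. This admissible group maps onto $\GL_2(\F_2)$ and has $j$-map $-4t^3(t+8)$.
\item[$\star$] $8\,\|\,A(E)$ only if $2\Delta$ or $-2\Delta$ is a square.
\end{itemize}
A rational point of order $2$ corresponds to the Borel group \gp{2B}, whose cosets are the three points of $\PP^1(\F_2)$. The $j$-map of \gp{4X7} has ramification $(2,1,1)$, $(3,1)$, $(4)$ over $1728$, $0$, $\infty$. Finally, $D\Delta$ is a square exactly when the image lies in the kernel $Q_D$ of $g\mapsto\sgn(g\bmod2)\chi_D(\det g)$. Here $\sgn$ is the sign on $\GL_2(\F_2)\simeq S_3$, and $\chi_D$ is the character of $\Q(\sqrt D)$. Neither $S$ nor $T$ lies in $Q_D$, which gives its signature and the surjectivity of its determinant. At level $q=4$ or $8$ it omits $\smallmat100{1+q/2}$, so it maps onto $\GL_2(\Z/\frac q2\Z)$.

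\medskip
\noindent$\bullet$ \emph{Levels $3$, $9$.} A proper subgroup of $\GL_2(\F_3)$ with surjective determinant has image in $\PGL_2(\F_3)\simeq S_4$ different from $S_4$ and $A_4$. So it lies in \gp{3B}, with coset space $\PP^1(\F_3)$, or in the Sylow $2$-subgroup \gp{3Nn}, with $j$-map $t^3$. If $9\,\|\,A(E)$, then $G_E(9)$ is conjugate into Elkies' group \gp{9XE} \cite{El,SZ}. It is admissible of index $27$ and maps onto $\GL_2(\F_3)$. Its curve has three cusps, and three unramified points over each of $1728$ and $0$ \cite[\S1]{El}.

\medskip
\noindent$\bullet$ \emph{Level $p\ge5$.} By Dickson's classification \cite[\S2]{Se72}, a proper subgroup of $\GL_2(\F_p)$ with surjective determinant is conjugate into one of the groups in Table \ref{general}. They are the Borel subgroup, the normalizers of the split and non-split Cartan subgroups and, only when $p\equiv\pm3\pmod8$, the preimage of $S_4\subset\PGL_2(\F_p)$.

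\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
Group & Coset space & $d$ & $e_2$ & $e_3$ & $c$\\ \hline
$p\gp{B}$ & $\PP^1(\F_p)$ & $p+1$ & $1+\epsilon$ & $1+\eta$ & $2$\\
$p\gp{Ns}$ & two-element subsets of $\PP^1(\F_p)$ & $\frac{p(p+1)}2$ & $\frac{p+1}2$ & $\frac{1+\eta}2$ & $\frac{p+1}2$\\
$p\gp{Nn}$ & conjugate pairs in $\F_{p^2}\setminus\F_p$ & $\frac{p(p-1)}2$ & $\frac{p+1}2-\epsilon$ & $\frac{1-\eta}2$ & $\frac{p-1}2$\\
$p\gp{S4}$ & $\PSL_2(\F_p)/A_4$ & $\frac{p(p^2-1)}{24}$ & $\frac{p-\epsilon}4$ & $\frac{p-\eta}3$ & $\frac{p^2-1}{24}$\\ \hline
\end{tabular}
\medskip
\caption{Signatures for $p\ge5$, with $\epsilon=\left(\frac{-1}p\right)$ and $\eta=\left(\frac{-3}p\right)$.}\label{general}
\end{table}

These classical counts are obtained as follows. Each of $S$ and $ST$ has two fixed points in $\PP^1(\F_{p^2})$, which are rational when $\epsilon=1$, respectively $\eta=1$, and conjugate otherwise. The only pair preserved by $ST$ is its pair of fixed points. Besides its own fixed pair, $S$ preserves the pairs $\{z,-1/z\}$, of which $(p-\epsilon)/2$ are rational and $(p-\epsilon)/2$ are conjugate. For the last row, $A_4$ contains $3$ conjugates of $S$ and $8$ of $ST$, and the centralizers of these elements in $\PSL_2(\F_p)$ have orders $p-\epsilon$ and $(p-\eta)/2$. Finally, $T$ has order $p$, with one fixed point in the first row and none in the others.

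For the last three rows, \eqref{genus} shows that $12(g-1)$ is at least
$$
\frac{(p+1)(p-9)}2-4,\qquad\frac{(p+1)(p-11)}2,\qquad\frac{(p+1)(p+4)(p-11)}{24}
$$
respectively. By Faltings' theorem there are thus finitely many rational points for $p\gp{Ns}$ with $p\ge11$, and for $p\gp{Nn}$ and $p\gp{S4}$ with $p\ge13$. The set $X_0(p)(\Q)$ is finite for $p=11$ and $p\ge17$ \cite{Ma}. The groups that remain are those of Table \ref{groups}.

\end{document}
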